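\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\EssIm}{\operatorname{Ess.\!Im}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RHom}{\operatorname{RHom}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
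\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\title[Recollement for Weyl and enveloping algebras]
{Recollement for the Weyl algebra and for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite subset of a smooth complex affine curve determines a
recollement for the ring of differential operators on the curve.

This paper shows that, up to automorphisms, these are the only
non-trivial recollements of such a ring by derived categories of
rings.  In particular, the first Weyl algebra has no finite derived
composition series.  The paper also determines which finite
dimensional Lie algebras over an algebraically closed field have a
derived simple enveloping algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

\noindent
Let $R$, $S$, and $T$ be rings, or more generally Differential Graded
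Algebras (DGAs).  A recollement
\begin{equation}
\label{equ:recollement}
\xymatrix
{
  \D(S) \ar[rr]^{i_*} & &
  \D(R) \ar[rr]^{j^*}
    \ar@/_1.5pc/[ll]_{i^*} \ar@/^1.5pc/[ll]^{i^!} & &
  \D(T)
    \ar@/_1.5pc/[ll]_{j_!} \ar@/^1.5pc/[ll]^{j_*}
}
\end{equation}
of their derived categories of left modules, in the sense of
\cite{BBD}, is an algebraic version of cutting a space into a closed
and an open piece.  K\"{o}nig \cite{Konig} and J\o rgensen
\cite{Jorgensen} characterized recollements in terms of the objects
$B = i_*(S)$ and $C = j_!(T)$.

Once such a criterion is available, one wants to find all recollements
of a given ring, and to know whether repeated cutting can end with
rings which cannot be cut further.  Such rings are called derived
simple.

The main result, theorem \ref{thm:main}, settles this for the first
Weyl algebra
\[
  A_1 = \BC\langle x,\partial \rangle / (\partial x - x\partial - 1)
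\]
and for the ring $\cD(X)$ of differential operators on any smooth
connected complex affine curve $X$.  Informally, it says that if $S$
and $T$ are non-zero rings, then the recollement comes from removing a
finite set of points from the curve, after an automorphism in the case
of $A_1$.  A second result, theorem \ref{thm:Lie}, says that the
enveloping algebra of a finite dimensional Lie algebra $\fg$ over an
algebraically closed field is derived simple if and only if $\fg$ is
abelian or the characteristic is positive.

The relation to earlier work is the following.

First, derived simple rings were introduced by Wiedemann
\cite{Wiedemann}, and existence and uniqueness of derived composition
series were taken up in \cite{AKL}.  Uniqueness can fail
\cite{ChenXi}.  Existence holds for finite dimensional algebras and
for commutative noetherian rings \cite{AKLY}, and fails for an
infinite product of fields \cite{AKL}.  By corollary \ref{cor:series},
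it fails even for $A_1$, a simple hereditary noetherian domain.  The
recollements of $\cD(X)$ given by finite sets are classical, being a
case of Kashiwara's theorem; the point is that there are no others.

Secondly, the proof rests on the classification of simple
$\cD(X)$-modules without self-extensions.  This is obtained by the
rank reduction for rigid connections due to Katz \cite{KatzRigid},
Bloch and Esnault \cite{BlochEsnault}, Deligne, and Arinkin
\cite{Arinkin}.  Viewing such $A_1$-modules as quantized affine lines,
in connection with this reduction, goes back to Kontsevich
\cite{Kontsevich}.  No originality is claimed for the method of
section \ref{sec:Katz}, but the case needed is proved there.  Corollary
\ref{cor:AM} turns the analogy into a version of the Abhyankar--Moh
theorem \cite{AbhyankarMoh} for elements of $A_1$.

Thirdly, connected commutative rings \cite{AKLY} and blocks of finite
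group algebras \cite{LiuYang} are derived simple.  Theorem
\ref{thm:Lie} shows that for enveloping algebras the answer depends on
the characteristic.  In characteristic $0$, the proof uses cyclic
modules of projective dimension one without self-extensions; looking
for these was prompted by an example in \cite[sec.\ 6]{HSW}.  In
positive characteristic, it combines a duality argument in the spirit
of \cite{LiuYang} with invariance under a connected group, an idea
used for semiorthogonal decompositions in \cite{KawataniOkawa}.

Finally, the classification is confined to dimension one.  The paper
does not classify the recollements of higher Weyl algebras or of
non-abelian enveloping algebras in characteristic $0$, and does not
decide whether these have finite derived composition series.

Section \ref{sec:localization} constructs recollements by
localization.  Section \ref{sec:Katz} treats rigid connections.
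Section \ref{sec:recollement} proves the main result, and section
\ref{sec:Lie} deals with enveloping algebras.

\section{A localization result}
\label{sec:localization}

\begin{Definition}
A ring recollement of a ring $R$ is a recollement
\eqref{equ:recollement} in which $S$ and $T$ are rings.  It is
non-trivial if $S$ and $T$ are non-zero.  A non-zero ring is derived
simple if it has no non-trivial ring recollement.

A ring has a derived composition series of length $1$ if it is derived
simple.  It has one of length $a+b$ if it has a non-trivial ring
recollement in which $S$ and $T$ have such series of lengths $a$ and
$b$.  These notions depend only on the triangulated category $\D(R)$.
\hfill $\Box$
\end{Definition}

For an object $C$ of $\D(R)$, let $\langle C \rangle$ be the localizing
subcategory it generates, and let $C^{\perp}$ consist of the objects
$Y$ with $\Hom(C,\Sigma^n Y) = 0$ for all $n$.  An object $B$ is
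self-compact if it is compact in $\langle B \rangle$.

\begin{Remark}
\label{rmk:criterion}
The following is proved in \cite[sec.\ 3]{Jorgensen}.  In a
recollement \eqref{equ:recollement} of DGAs, $B = i_*(S)$ is
self-compact, $C = j_!(T)$ is compact, $B \in C^{\perp}$, and
$B^{\perp} \cap C^{\perp} = 0$.  Moreover,
\[
  \EssIm i_* = C^{\perp}, \;\; \EssIm j_! = \langle C \rangle.
\]
Conversely, objects $B$ and $C$ with the first four properties come
from a recollement in which $S$ and $T$ are the opposites of their
derived endomorphism DGAs.
\hfill $\Box$
\end{Remark}

\begin{Lemma}
\label{lem:localization}
Let $R \rightarrow S$ be a ring homomorphism and let $C$ be a compact
object of $\D(R)$ with $\Hom(C,\Sigma^n C) = 0$ for $n \neq 0$.
Suppose that restriction $\D(S) \rightarrow \D(R)$ is a full embedding
with essential image $C^{\perp}$.  Then there is a ring recollement
with outer rings $S$ and $T = \End(C)^{\operatorname{op}}$ for which
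$j_!(T) \cong C$.
\end{Lemma}

\begin{proof}
Restriction preserves coproducts, so $B = {}_{R}S$ is a compact
generator of $C^{\perp}$.  Hence $B$ and $C$ have the four properties
of remark \ref{rmk:criterion}.  Their endomorphism DGAs have cohomology
only in degree $0$, so can be replaced by their zeroth cohomology
rings.
\end{proof}

The next proof is the usual one for Kashiwara's theorem, cf.\
\cite[sec.\ 1.6]{HTT}.

\begin{Proposition}
\label{pro:pair}
Let $R$ be a domain over a field $k$ of characteristic $0$.  Let $f$
be a non-zero non-unit such that $\ad f$ is locally nilpotent, and
suppose that $gf - fg = u(f)$ for some $g \in R$ and some polynomial
$u$ over $k$ with $u(0) \neq 0$.  Then $R$ has a non-trivial ring
recollement with $S = R[f^{-1}]$ and $C = R/Rf$.
\end{Proposition}

\begin{proof}
The formula
\[
  f^n r = \sum_i \binom{n}{i} (\ad f)^i(r) f^{n-i}
\]
and its mirror image show that the powers of $f$ form an Ore set and
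that $f$ acts locally nilpotently on $C$.  Hence restriction identifies
$\D(S)$ with the complexes on whose cohomology $f$ acts bijectively.
Since $C$ is resolved by right multiplication by $f$ on $R$, it is
compact, the complexes just described form $C^{\perp}$, and
$\Ext^1_R(C,C) = C/fC$.

The operator $u(f)$ is invertible on $C$, and $g' = u(f)^{-1}g$
satisfies $g'f - fg' = 1$ on $C$.  If $f^n m = 0$ with $n \geq 1$, then
\[
  0 = g'f^n m = f^{n-1}(fg'm + nm).
\]
By induction on $n$, the element $fg'm + nm$ is in $fC$, and then so is
$m$.  Thus $\Ext^1_R(C,C) = 0$ and lemma \ref{lem:localization}
applies.  Both $S$ and $C$ are non-zero.
\end{proof}

\begin{Example}
\label{exa:Kashiwara}
Let $X$ be a smooth connected complex affine curve and put
$R = \cD(X)$.  For a point $s$ of $X$, let
$\delta_s = R \otimes_{\cO(X)} \BC(s)$.  Since $R$ is flat over
$\cO(X)$,
\[
  \RHom_R(\delta_s,M) \cong \RHom_{\cO(X)}(\BC(s),M),
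\]
and this is computed by the action of a local parameter at $s$ on the
stalk of $M$.  On $\delta_s$ the action is surjective with
one-dimensional kernel.  So $\RHom_R(\delta_s,\delta_t)$ is $\BC$ for
$s = t$ and $0$ for $s \neq t$.

Let $F \subseteq X$ be finite and non-empty, and consider an object
\begin{equation}
\label{equ:standard}
  C = \bigoplus_{s \in F} \Sigma^{n_s} \delta_s^{\,m_s}
  \;\; \mbox{ with } \; m_s \geq 1.
\end{equation}
Then $C^{\perp}$ consists of the complexes whose cohomology modules are
$\cO(X \setminus F)$-modules.  This is the image of restriction along
the flat epimorphism $R \rightarrow \cD(X \setminus F)$.  Lemma
\ref{lem:localization} gives a non-trivial ring recollement with
$S = \cD(X \setminus F)$ and with $T$ Morita equivalent to $\BC^F$.
\hfill $\Box$
\end{Example}

\section{Katz's theory of rigid connections}
\label{sec:Katz}

\begin{Setup}
\label{set:curve}
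Let $X$ be a smooth connected complex affine curve, let $\overline{X}$
be its smooth completion, and let $\gamma$ be the genus of
$\overline{X}$.  The ring $R = \cD(X)$ is a simple hereditary
noetherian domain, and each finitely generated $R$-module is the direct
sum of a projective module and a module of finite length
\cite[secs.\ 5.7 and 15.3]{McConnellRobson}.

Let $j : U \rightarrow X$ be the inclusion of a non-empty open set, and
let $V$ be a connection on $U$, that is, a $\cD(U)$-module which is
finitely generated over $\cO(U)$.  For $s \in \overline{X}$, let $V_s$
be the induced connection over the formal Laurent series at $s$.  Write
$\irr_s(V)$ for its irregularity and $h_s(V)$ for the dimension of its
space of horizontal sections.  Neither number changes when $V$ is
replaced by its dual $V^{\vee}$.

The following facts will be used.  For (i)--(iii), see
\cite[sec.\ 2.9]{KatzESDE}; for (iv), see \cite[chp.\ 3]{PutSinger}.
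\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}

  \item  The minimal extension $j_{!*}V$ is unchanged when $U$ is
  shrunk, and there is an exact sequence
\[
  0 \rightarrow j_{!*}V \rightarrow j_*V \rightarrow
  \bigoplus_{s \in X \setminus U} \delta_s^{\,h_s(V)} \rightarrow 0.
\]
  The simple $R$-modules are the $\delta_s$ and the $j_{!*}V$ with $V$
  irreducible.  Holonomic duality fixes $\delta_s$ and sends $j_{!*}V$
  to $j_{!*}(V^{\vee})$.

\smallskip

  \item  The de Rham cohomology of $V$ is finite dimensional, and by
  Deligne's index formula its Euler characteristic is
\[
  \chi(U,V) = (2 - 2\gamma - |\overline{X} \setminus U|) \rank V
  - \sum_{s \in \overline{X} \setminus U} \irr_s(V).
\]

  \item  If neither $V$ nor $V^{\vee}$ has a non-zero horizontal
  section on $U$, then
\[
  \chi(U,V) + \sum_{s \in \overline{X} \setminus U} h_s(V) \leq 0.
\]
  Indeed, the left-hand side is the Euler characteristic of the minimal
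  extension to $\overline{X}$, whose de Rham cohomology vanishes in
  degrees $0$ and $2$.

\smallskip

  \item  For $X = \BA^1$, a formal connection $V_{\infty}$ of rank $r$
  has exponential factors $q_1,\ldots,q_r$, which are finite linear
  combinations of positive rational powers of $x$.  They add under
  tensor products and change sign under duality, and
  $\irr_{\infty}(V) = \sum_i \deg q_i$ with the convention
  $\deg 0 = 0$.  If $V_{\infty}$ is indecomposable, then the $q_i$ run
  through a single Galois orbit with constant multiplicity.

\end{enumerate}
For $R$-modules $M$ and $N$ of finite length, put
\[
  \chi(M,N) = \dim \Hom_R(M,N) - \dim \Ext^1_R(M,N).
\]
Call $M$ rigid if $\Ext^1_R(M,M) = 0$.  The rank of $M$ is the
dimension of $\BC(X) \otimes_{\cO(X)} M$.
\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:Euler}
The form $\chi$ is well defined, additive on short exact sequences, and
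symmetric.  For connections $V$ and $W$ on $U$ and a point $s$ of $X$,
\begin{align}
\label{equ:delta}
  \chi(\delta_s,j_{!*}V) & = \chi(j_{!*}V,\delta_s) = -h_s(V), \\
\label{equ:Euler}
  \chi(j_{!*}V,j_{!*}W)
  & = \chi(U,V^{\vee} \otimes W)
      + \sum_{s \in X \setminus U} h_s(V)h_s(W).
\end{align}
\end{Lemma}

\begin{proof}
To prove \eqref{equ:delta}, shrink $U$ so that $s \notin U$.  Then
$\RHom_R(\delta_s,j_*V) = 0$ by example \ref{exa:Kashiwara}, and the
exact sequence in setup \ref{set:curve}(i) gives
$\chi(\delta_s,j_{!*}V) = -h_s(V)$.  Duality gives
$\chi(j_{!*}V,\delta_s) = -h_s(V^{\vee}) = -h_s(V)$.

By adjunction, $\RHom_R(j_{!*}V,j_*W) \cong \RHom_{\cD(U)}(V,W)$, and
this is the de Rham complex of $V^{\vee} \otimes W$.  The exact
sequence for $W$ now gives \eqref{equ:Euler}.

These computations also show that Hom and $\Ext^1$ between simple
modules are finite dimensional, so $\chi$ is well defined.  It is
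additive because $R$ is hereditary.  It is symmetric on simple modules
by \eqref{equ:delta}, \eqref{equ:Euler}, and setup \ref{set:curve}(ii),
hence symmetric in general.
\end{proof}

\begin{Lemma}
\label{lem:oneend}
Let $M$ be a rigid simple $R$-module of rank $r > 0$.  Then
$X \cong \BA^1$, the module $M$ is a connection $V$ on the whole of
$X$, the formal connection $V_{\infty}$ is indecomposable, and
\[
  \irr_{\infty}(V^{\vee} \otimes V) = r^2 - 1.
\]
\end{Lemma}

\begin{proof}
Write $M = j_{!*}V$ with $V$ irreducible and put
$E = V^{\vee} \otimes V$.  Then $E = \cO \oplus E_0$, where the trace
free part $E_0$ is self-dual and, by Schur's lemma, has no non-zero
horizontal section on $U$.  Setup \ref{set:curve}(ii) for $\cO$ and
(iii) for $E_0$ give
\[
  \chi(U,E) + \sum_{s \in \overline{X} \setminus U} h_s(E)
  \leq 2 - 2\gamma.
\]
Since $M$ is simple and rigid, $\chi(M,M) = 1$.  Equation
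\eqref{equ:Euler} therefore gives
\begin{equation}
\label{equ:count}
  2\gamma + \sum_{s \in X \setminus U} \big( h_s(E) - h_s(V)^2 \big)
  + \sum_{s \in \overline{X} \setminus X} h_s(E) \leq 1.
\end{equation}

Horizontal sections which are independent over $\BC$ are independent
over the Laurent series.  So the endomorphisms $\varphi \otimes v$ of
$V_s$ with $\varphi$ and $v$ horizontal span a space of dimension
$h_s(V)^2$.  This space contains the identity only if $V_s$ is spanned
by horizontal sections.  Hence $h_s(E) \geq h_s(V)^2$, and equality
forces $V_s$ to be trivial.

The last sum in \eqref{equ:count} is non-empty and each of its terms is
at least $1$.  Consequently $\gamma = 0$, there is a single point
$\infty$ outside $X$, this point has $h_{\infty}(E) = 1$, and $V_s$ is
trivial for each $s \in X \setminus U$.  So $X \cong \BA^1$ and
$V_{\infty}$ is indecomposable.  At each $s \in X \setminus U$, the
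lattice spanned by the horizontal sections of $V_s$ extends $V$ to a
connection across $s$.  Thus one may take $U = X$, and then
\[
  1 = \chi(M,M) = \chi(X,E) = r^2 - \irr_{\infty}(E). \qedhere
\]
\end{proof}

For an automorphism $\alpha$ of $R$, let $\alpha_*$ be the twisting
functor which sends $R/I$ to $R/\alpha(I)$.

\begin{Proposition}
\label{pro:line}
Let $M$ be a rigid simple $A_1$-module.  Then
$M \cong \alpha_*\delta_c$ for an automorphism $\alpha$ of $A_1$ and a
point $c$ of $\BA^1$.
\end{Proposition}

\begin{proof}
Use induction on $r = \rank M$.  For $r = 0$ the module is some
$\delta_c$, so suppose $r > 0$.  Then $M$ is a connection $V$ as in
lemma \ref{lem:oneend}.

The exponential factors $q_i$ of $V_{\infty}$ are Galois conjugate, so
have the same terms with integer exponents.  An automorphism
$x \mapsto x$, $\partial \mapsto \partial + p(x)$ removes these terms
without changing the rank.  After this, the common degree $\lambda$ of
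the $q_i$ is either $0$ or a fraction with reduced denominator
$b \geq 2$.

In the second case, the leading coefficients of the $q_i$ take $b$
values, each $r/b$ times.  So $\deg(q_i - q_j) = \lambda$ for
$r^2(1 - 1/b)$ pairs $(i,j)$, and
\[
  r^2 - 1 = \sum_{i,j} \deg(q_i - q_j)
  \geq r^2 \Big( 1 - \frac{1}{b} \Big) \lambda
  \geq \frac{r^2\lambda}{2}.
\]
In both cases, therefore, $\lambda < 2$ and $\lambda \neq 1$.

Let $\phi$ be the Fourier automorphism $x \mapsto \partial$,
$\partial \mapsto -x$, and put $M' = \phi_*^{-1}M$.  The module
$\phi_*\delta_c = A_1/A_1(\partial - c)$ is a connection of rank one
with exponential factor $cx$.  For all but finitely many $c$, equations
\eqref{equ:delta} and \eqref{equ:Euler} and setup \ref{set:curve}(ii)
give
\begin{align*}
  \rank M' & = -\chi(\delta_c,M') = -\chi(\phi_*\delta_c,M) \\
  & = \sum_i \deg(q_i - cx) - r = r\max(\lambda,1) - r < r.
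\end{align*}
The induction hypothesis applies to $M'$, and the result follows.
\end{proof}

\section{Recollement}
\label{sec:recollement}

Setup \ref{set:curve} remains in force throughout this section.

\begin{Lemma}
\label{lem:simple}
An indecomposable rigid $R$-module $M$ of finite length is simple.
\end{Lemma}

\begin{proof}
By the Happel--Ringel lemma \cite[lem.\ 4.1]{HappelRingel}, whose proof
works in any hereditary abelian category, a non-zero endomorphism of an
indecomposable object without self-extensions is injective or
surjective.  So each non-zero endomorphism of $M$ is invertible.

Let $L$ be a simple submodule of $M$, let $M'$ be the largest submodule
all of whose composition factors are isomorphic to $L$, and put
$M'' = M/M'$.  Then $\Hom_R(M',M'') = 0$ by maximality.  Since $R$ is
hereditary, $\Ext^1_R(M',M'')$ is a quotient of $\Ext^1_R(M,M) = 0$.
Hence $\chi(M',M'') = 0$, and lemma \ref{lem:Euler} gives
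$\chi(M'',M') = 0$.

A non-zero map $M'' \rightarrow M'$ would give a non-zero endomorphism
of $M$ which kills $M'$.  So $\Hom_R(M'',M') = 0$, and therefore
$\Ext^1_R(M'',M') = 0$.  Thus $M'$ is a direct summand, whence
$M = M'$.  Now $L$ is both a quotient and a submodule of $M$, the
resulting endomorphism is invertible, and $M \cong L$.
\end{proof}

The main result can now be proved.

\begin{Theorem}
\label{thm:main}
Let $X$ be a smooth connected complex affine curve and put
$R = \cD(X)$.  Let $C$ be a non-zero object of $\D(R)$ with
$C^{\perp} \neq 0$.  Then the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

  \item  There is a ring recollement \eqref{equ:recollement} with
  $j_!(T) \cong C$.

\smallskip

  \item  $C$ is compact and $\Hom(C,\Sigma^n C) = 0$ for $n > 0$.

\smallskip

  \item  There are a non-empty finite set $F \subseteq X$, integers
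  $n_s$ and $m_s \geq 1$, and an automorphism $\alpha$ of $R$, equal to
  the identity unless $X \cong \BA^1$, such that
\[
  C \cong \alpha_* \Big( \bigoplus_{s \in F}
  \Sigma^{n_s}\delta_s^{\,m_s} \Big).
\]

\end{enumerate}
When these hold, each recollement as in {\rm (i)} has
\[
  \D(S) \simeq \D(\cD(X \setminus F)), \;\; \D(T) \simeq \D(\BC^F).
\]
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \hspace{0.5ex}
Compactness is part of remark \ref{rmk:criterion}, and the vanishing
holds because $j_!$ is a full embedding and $T$ is a ring.

\medskip
\noindent
(ii) $\Rightarrow$ (iii) \hspace{0.5ex}
Since $R$ is hereditary, $C$ is a finite direct sum of objects
$\Sigma^{n_i}M_i$, where each $M_i$ is a non-zero finitely generated
module which is projective or indecomposable of finite length.  A
non-zero projective module over a simple ring is a generator, so
$C^{\perp} \neq 0$ excludes the first possibility.  Each $M_i$ is
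rigid, hence simple by lemma \ref{lem:simple}.

Suppose that $M_i \not\cong M_j$ and $\Ext^1_R(M_i,M_j) \neq 0$.  By
the symmetry of $\chi$, also $\Ext^1_R(M_j,M_i) \neq 0$.  Then
$\Hom(C,\Sigma^n C)$ is non-zero for $n = 1 + n_i - n_j$ and for
$n = 1 + n_j - n_i$.  One of these numbers is positive, a
contradiction.  So
\begin{equation}
\label{equ:orthogonal}
  \chi(M_i,M_j) = 0 \;\; \mbox{ whenever } \; M_i \not\cong M_j.
\end{equation}

If $X \not\cong \BA^1$, then each $M_i$ has the form $\delta_s$ by
lemma \ref{lem:oneend}.  If $X = \BA^1$, then proposition
\ref{pro:line} allows a twist of $C$ after which $M_1 = \delta_c$.  Any
$M_j$ of positive rank would be a connection on all of $\BA^1$ by lemma
\ref{lem:oneend}, so would have
$\chi(\delta_c,M_j) = -\rank M_j \neq 0$ by \eqref{equ:delta}.  This
contradicts \eqref{equ:orthogonal}, so again each $M_i$ has the form
$\delta_s$.

Lastly, isomorphic modules among the $M_i$ occur with the same shift,
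since otherwise $\Hom(C,\Sigma^n C)$ would be non-zero for some
$n > 0$.

\medskip
\noindent
(iii) $\Rightarrow$ (i) \hspace{0.5ex}
Apply $\alpha_*$ to the recollement of example \ref{exa:Kashiwara}.

\medskip
\noindent
By remark \ref{rmk:criterion}, any recollement as in (i) has
$\D(S) \simeq C^{\perp}$ and $\D(T) \simeq \langle C \rangle$.  So the
last assertion also follows from example \ref{exa:Kashiwara}.
\end{proof}

\begin{Corollary}
\label{cor:series}
Let $X$ be a smooth connected complex affine curve.  Then $\cD(X)$ has
no finite derived composition series.  In particular, $A_1$ has none.
\end{Corollary}

\begin{proof}
Otherwise, choose $X$ and a series for $\cD(X)$ of the least possible
length.  The length is not $1$, by example \ref{exa:Kashiwara}.  So
there is a non-trivial ring recollement in which $S$ has a shorter
series.  By theorem \ref{thm:main}, the ring $\cD(X \setminus F)$ then
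has a shorter series for some finite set $F$.  Since $X \setminus F$ is
again a smooth connected affine curve, this is a contradiction.
\end{proof}

\begin{Corollary}
\label{cor:AM}
A non-zero element $P$ of $A_1$ satisfies
\[
  PA_1 + A_1P = A_1
\]
if and only if some automorphism of $A_1$ sends $P$ into $\BC[x]$.
\end{Corollary}

\begin{proof}
The case of a constant is clear, so let $P$ be non-constant.  The
module $M = A_1/A_1P$ is non-zero of finite length, its rank is the
order of $P$ as a differential operator, and
\[
  \Ext^1_{A_1}(M,M) \cong A_1/(PA_1 + A_1P).
\]
The quotient division ring of $A_1$ lies in $M^{\perp}$.  So if $M$ is
rigid, then theorem \ref{thm:main} gives an automorphism after which
$M$ has rank $0$, that is, $P \in \BC[x]$.  Conversely, if
$P \in \BC[x]$, then all composition factors of $M$ have the form
$\delta_s$, so $M$ is rigid by example \ref{exa:Kashiwara}.
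\end{proof}

\begin{Remark}
If $P \in \BC[x]$ and $QP - PQ = 1$, then comparing leading terms shows
that $P$ has degree one and that $Q = c\partial + p(x)$ with $c \neq 0$
constant, so $P$ and $Q$ generate $A_1$.  Hence Dixmier's conjecture
\cite{Dixmier} that each endomorphism of $A_1$ is an automorphism is
equivalent to the following statement: If $QP - PQ = 1$, then
$A_1/A_1P$ is the object $j_!(T)$ of a ring recollement.  This
statement is not proved here.
\hfill $\Box$
\end{Remark}

\section{Enveloping algebras}
\label{sec:Lie}

\begin{Lemma}
\label{lem:compact}
Let $R$ be a ring of finite global dimension which is finitely
generated as a module over a central noetherian subring $Z$.  In each
ring recollement of $R$, the object $B = i_*(S)$ is compact.
\end{Lemma}

\begin{proof}
The ring $T \cong \End(C)^{\operatorname{op}}$ and the groups
$\HH^n(j^*R) \cong \Hom(C,\Sigma^n R)$ are finitely generated over $Z$,
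and almost all of these groups vanish.  So $T$ is noetherian, and for
each $n$ there is a distinguished triangle
\[
  P \longrightarrow j^*R \longrightarrow N \longrightarrow
\]
where $P$ is compact and $N$ has cohomology in degrees $\leq -n$.

Let $I$ be an injective cogenerator for $R$-modules.  Since $C$ is
compact, $j^*I$ has cohomology in degrees $\geq -c$ for some $c$.  Then
\[
  \Hom_R(\HH^{\ell}(j_!N),I) \cong \Hom(N,\Sigma^{-\ell}j^*I) = 0
  \;\; \mbox{ for } \; \ell > c - n.
\]
As $j_!P$ is compact and $n$ is arbitrary, each cohomology module of
$j_!j^*R$ is finitely generated.  The same then holds for $i_*i^*R$.

The object $i^*R$ is a compact generator of $\D(S)$.  Since $S$ is a
ring, $\HH^n(i_*i^*R) \cong \Hom(i^*R,\Sigma^n i^*R)$ vanishes for
almost all $n$.  Thus $i_*i^*R$ has bounded, finitely generated
cohomology, so is compact.  Finally, $S$ lies in the thick subcategory
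generated by $i^*R$ \cite[lem.\ 2.2]{Neeman}, so $B$ is compact as
well.
\end{proof}

\begin{Setup}
\label{set:Lie}
Let $\fg$ be a Lie algebra with basis $x_1,\ldots,x_d$ over an
algebraically closed field $k$, and put $R = U(\fg)$.  This is a
noetherian domain of finite global dimension.  Assume that $k$ has
characteristic $p > 0$ or that $\fg$ is abelian.

There are monic additive polynomials $f_i$ such that the elements
$z_i = f_i(x_i)$ are central.  If $\fg$ is abelian, take $z_i = x_i$;
otherwise take a $p$-polynomial which kills $\ad x_i$ on $\fg$.  By the
Poincar\'{e}--Birkhoff--Witt theorem, $Z = k[z_1,\ldots,z_d]$ is a
polynomial ring over which $R$ is free, with basis the ordered
monomials in which $x_i$ has exponent less than $\deg f_i$.
\hfill $\Box$
\end{Setup}

The following lemma is known, cf.\ \cite{LaunoisTopley}.

\begin{Lemma}
\label{lem:Nakayama}
In the situation of setup \ref{set:Lie}, there is a character
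$\theta$ of $\fg$ such that $\Hom_Z(R,Z) \otimes_R -$ is isomorphic to
restriction along the automorphism of $R$ given by
$x \mapsto x + \theta(x)$ for $x \in \fg$.
\end{Lemma}

\begin{proof}
Let $\tau : R \rightarrow Z$ be the coefficient of the top basis
monomial, and consider the maps $a \mapsto \tau(a\,\cdot)$ and
$a \mapsto \tau(\cdot\,a)$ from $R$ to $\Hom_Z(R,Z)$.  On associated
graded modules they induce the same map, because the associated graded
ring of $R$ is commutative.  This map is bijective, because
complementary basis monomials are dual to each other.

So both maps are filtered isomorphisms.  Hence $\Hom_Z(R,Z)$ is the
bimodule $R$ twisted by an automorphism which preserves the filtration
and induces the identity on the associated graded ring.  Such an
automorphism and its inverse have the stated form.
\end{proof}

\begin{Theorem}
\label{thm:Lie}
Let $\fg$ be a finite dimensional Lie algebra over an algebraically
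closed field $k$.  Then the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

  \item  $U(\fg)$ is derived simple.

\smallskip

  \item  $\fg$ is abelian or $k$ has positive characteristic.

\end{enumerate}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \hspace{0.5ex}
Let $k$ have characteristic $0$ and let $\fg$ be non-abelian.  It is
enough to find elements $f$ and $g$ as in proposition \ref{pro:pair}.

If $\fg$ is not nilpotent, then Engel's theorem gives $h$ and
$e \neq 0$ in $\fg$ with $[h,e] = e$.  The map $\ad e$ raises the
generalized eigenvalues of $\ad h$ by $1$, so is nilpotent on $\fg$ and
locally nilpotent on $U(\fg)$.  Take $f = e - 1$ and $g = h$; then
$gf - fg = 1 + f$.

If $\fg$ is nilpotent, choose a non-central element $x$ of the second
centre and an element $y$ with $z = [y,x] \neq 0$.  Then $z$ is
central.  Take $f = xz - 1$ and $g = x^2y$.  The derivation
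$\ad f = z \ad x$ is locally nilpotent, and $gf - fg = (1+f)^2$.

\medskip
\noindent
(ii) $\Rightarrow$ (i) \hspace{0.5ex}
Use setup \ref{set:Lie}, and suppose that $R$ has a non-trivial ring
recollement.  By lemma \ref{lem:compact}, both $B$ and $C$ are compact.
If $K$ is the fraction field of $Z$, then $K \otimes_Z R$ is a division
ring, so $B \in C^{\perp}$ forces $K \otimes_Z B = 0$ or
$K \otimes_Z C = 0$.  Hence there is a compact object $Y \neq 0$ with
\begin{equation}
\label{equ:torsion}
  K \otimes_Z Y = 0 \;\; \mbox{ and } \;\;
  \Hom(Y,\Sigma^n Y) = 0 \mbox{ for } n \neq 0.
\end{equation}
Let $c \geq 1$ be the least height of a prime of $Z$ in the support of
$Y$.  The support contains only finitely many primes of height $c$.

Let $\theta$ be as in lemma \ref{lem:Nakayama}.  For $a \in k$, let
$Y^a$ be the restriction of $Y$ along the automorphism
$x \mapsto x + a\theta(x)$ of $R$.  This automorphism preserves $Z$
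because the $f_i$ are additive.  So
\[
  G = \{\, a \in k \,|\, (Y^a)_{\fp} \cong Y_{\fp}
  \mbox{ for each prime $\fp$ of $Z$ of height $c$} \,\}
\]
is a subgroup of $k$.  The next step is to show $G = k$.

Let $Y'$ be the restriction of $Y[t] = Y \otimes_k k[t]$ along the
automorphism $x \mapsto x + t\theta(x)$ of $R[t]$, and put
$E = \Hom(Y[t],\Sigma Y')$.  There is an exact sequence
\[
  \Hom(Y[t],Y') \rightarrow \Hom(Y,Y) \rightarrow
  E \stackrel{t}{\rightarrow} E \rightarrow \Hom(Y,\Sigma Y) = 0.
\]
Since $E$ is a noetherian $Z[t]$-module, the surjection $t$ is
injective.  So the identity of $Y$ lifts to a morphism
$\varphi : Y[t] \rightarrow Y'$.  The total cohomology of its cone is a
finitely generated $Z[t]$-module on which $t$ acts bijectively, so is
killed by an element $w \in 1 + tZ[t]$.

For each prime $\fp$ of $Z$, the image of $w$ in $(Z/\fp)[t]$ is
non-zero, so has only finitely many roots in $k$.  Setting $t = a$ in
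$\varphi$ therefore gives, for all but finitely many $a$, a morphism
$Y \rightarrow Y^a$ which is invertible at each height $c$ prime in the
support of $Y$.  The supports of $Y$ and $Y^a$ contain equally many
primes of height $c$, so for such $a$ they contain the same ones, and
$a \in G$.  A cofinite subgroup of the infinite group $k$ is the whole
group, so $G = k$.

By lemma \ref{lem:Nakayama} and the compactness of $Y$,
\[
  \RHom_Z(\RHom_R(Y,Y),Z) \cong \RHom_R(Y,Y^1).
\]
Localize at a prime $\fp$ of height $c$ in the support of $Y$.  By
\eqref{equ:torsion}, the complex $\RHom_R(Y,Y)_{\fp}$ is a non-zero
module of finite length over the regular local ring $Z_{\fp}$ of
dimension $c$.  So the left-hand side has non-zero cohomology in degree
$c$.  But $1 \in G$, so the right-hand side becomes
$\RHom_R(Y,Y)_{\fp}$, which has cohomology only in degree $0$.  This
contradicts $c \geq 1$.
\end{proof}

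\end{document}
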